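\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Contact sums and maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a sum of contact manifolds along isotropic orbits of a torus.
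We use it to show that the contactomorphism group of a closed overtwisted
manifold, of any dimension, either contains no circle or contains infinitely
many conjugacy classes of maximal tori. There are infinitely many classes for
every overtwisted structure on $S^3$ and on $S^{4j+1}$, $j\geq1$. The same is
true of the standard tight structure on $S^{2n+1}$ for all $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes a way of adding contact manifolds along orbits of a torus
action, and applies it to count the tori in groups of contactomorphisms.

Unless we say otherwise, a contact manifold $(M,\xi)$ is closed, connected and
co-oriented, and has dimension $2n+1\geq3$. Its group of contactomorphisms is
denoted by $\Cont(M,\xi)$. A {\bf torus} in this group is a compact connected
abelian Lie subgroup acting smoothly. It is {\bf maximal} if no other torus
contains it. Every torus lies in a maximal one, since tori have dimension at
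most $\dim M$.

Recall that $\xi$ is {\bf overtwisted} if it contains the model disk of
\cite{El} for $n=1$, or of \cite{BEM} for $n>1$. Otherwise it is {\bf tight}.
Two overtwisted structures that are homotopic as almost contact structures are
isotopic \cite{El,BEM}. A {\bf weak filling} of $(M,\ker\alpha)$ is a compact
symplectic manifold $(W,\Omega)$ with oriented boundary $M$ such that
$\alpha\wedge(\Omega+c\,d\alpha)^n>0$ on $M$ for all $c\geq0$ \cite{MNW}.
Schmaltz, Suhr and Zehmisch proved that a manifold with a weak filling is
tight, with no semipositivity assumption \cite[Theorem~1]{SSZ}.

Lerman found infinitely many non-conjugate two-tori in the contactomorphism
group of one overtwisted structure on $S^3$, and of one on each lens space
\cite{L2}. Marinkovi\'c and Starkston determined which overtwisted structures
on lens spaces carry a two-torus; there are at most two on each \cite{MS}.
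These are toric actions, and Marinkovi\'c showed that above dimension three no
toric contact manifold is overtwisted \cite[Corollary~1.3]{Mar}. The
higher-dimensional counts of maximal tori in \cite{L3,Boy} concern Sasakian
manifolds and give finite lower bounds.

We show that Lerman's phenomenon depends neither on the manifold nor on its
dimension.
\begin{enumerate}
\item If $(M,\xi)$ is overtwisted and $\Cont(M,\xi)$ contains one circle, then
it contains infinitely many conjugacy classes of maximal tori
(Theorem~\ref{main}).
\item For even $n$, every overtwisted structure on $S^{2n+1}$ has infinitely
many classes of maximal tori of dimension at least $n/2+1$. For $S^5$ these
are two-tori, and no larger torus acts (Theorem~\ref{spheres}, which also
treats odd $n$).
\item For $n\geq2$ the standard tight sphere $S^{2n+1}$ has infinitely many
classes of maximal tori of dimension $n-1$ (Theorem~\ref{standard}).
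\end{enumerate}
The outline of the argument is that of \cite{L2}. We change an invariant
contact structure without changing its homotopy class, and we tell the results
apart by the topology of level sets of moment maps. The changes, which replace
the twisting available in dimension three, are the subject of
Section~\ref{sums}. They require an orbit tangent to $\xi$. To find one we
prove in Section~\ref{caps} that a circle action whose moment map does not
change sign forces $\xi$ to be tight. Remark~\ref{open} lists what we have not
been able to prove.

\section{Sums}\label{sums}

\subsection{Moment maps}

A torus $T\subset\Cont(M,\xi)$ preserves some contact form $\alpha$. The
{\bf moment map} $\Phi:M\to\ft^*$ is given by
$\langle\Phi,X\rangle=\alpha(X_M)$. The set $Z(T)=\Phi^{-1}(0)$ is the union
of the {\bf isotropic} orbits, that is, of the orbits tangent to $\xi$.

\begin{definition}
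A {\bf null set} of $T$ is a set $Z(T)\cap F$, where $F$ is a component of the
fixed set of a closed subgroup of $T$. In particular $Z(T)$ is a null set.
A sequence of tori in $\Cont(M,\xi)$ is {\bf unbounded} if no torus in
$\Cont(M,\xi)$ contains conjugates of infinitely many of its terms.
\end{definition}

If there is an unbounded sequence of $r$-dimensional tori, then infinitely
many of its terms are pairwise non-conjugate, and there are infinitely many
conjugacy classes of maximal tori of dimension at least $r$.

\begin{proposition}\label{finite}
The null sets of all the subtori of a given torus $T\subset\Cont(M,\xi)$ are
homeomorphic to compact polyhedra, and they fall into finitely many
homeomorphism types.
\end{proposition}

\begin{proof}
Give $M$ a real analytic structure in which the action is analytic \cite{Il}.
Approximate $\alpha$ by an analytic form and average over $T$. By the
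equivariant Gray theorem we may then assume that $\Phi$ is analytic.

The action has finitely many isotropy groups, so only finitely many
submanifolds $F$ occur as components of fixed sets of subgroups. For each such
$F$ and each $r$, the set
$$
\{(x,\mathfrak s)\in F\times \mathrm{Gr}_r(\ft) : \Phi(x)|_{\mathfrak s}=0\}
$$
is compact and analytic. By Hardt's triviality theorem and the triangulation
theorem \cite[Chapters~8 and~9]{vdD}, the fibers of its projection to
$\mathrm{Gr}_r(\ft)$ are polyhedra of finitely many types. Every null set of a
subtorus is such a fiber.
\end{proof}

Conjugate tori have homeomorphic null sets. So a sequence $T_k$ is unbounded
as soon as $T_k$ has a null set whose total Betti number mod $2$ is at least
$k$. It is also unbounded if a component of a null set of $T_k$ has a
fundamental group that needs at least $k$ generators.

\subsection{Overtwisted structures}

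Up to homotopy, an almost contact structure on $M$ is a complex structure on
$TM\oplus\R$. Put $\cJ_n=SO(2n+2)/U(n+1)$. The homotopy classes of almost
contact structures on the oriented sphere $S^{2n+1}$ form the group
$\pi_{2n+1}(\cJ_n)$. The fibration $\cJ_n\to\cJ_{n+1}\to S^{2n+2}$ gives an
exact sequence
\begin{equation}\label{tau}
\Z\longrightarrow\pi_{2n+1}(\cJ_n)\longrightarrow\pi_{2n+1}(SO/U).
\end{equation}
The first map sends $1$ to the image $\tau$ of the clutching function of
$TS^{2n+2}$. For even $n$ the last group vanishes and $\tau$ has finite order;
for odd $n$ the order of $\tau$ is infinite \cite{Ha}. By the same fibration,
two stably homotopic almost contact structures on a connected $M$ differ by a
connected sum with a multiple of $\tau$.

The next lemma is standard; compare \cite[Section~2]{CMP}.

\begin{lemma}\label{displace}
Let $(M,\xi)$ be overtwisted, $n\geq2$. Let $A$ be a closed isotropic
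submanifold of dimension less than $n$, or a closed contact submanifold of
codimension at least four. Then $M\sm A$ is overtwisted.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.4]{BEM} there is a smooth closed ball $B\subset M$ with
overtwisted interior. Choose a smooth ambient isotopy that moves $A$ off $B$.
By homotopy lifting it defines a formal isotropic, respectively formal
contact, isotopy of $A$. In the stated dimensions Gromov's $h$-principle holds
in its relative, parametric and $C^0$-dense form \cite[12.3.1, 12.4.1]{EM}.
Hence a genuine isotropic or contact isotopy moves $A$ off $B$. It extends to
a contact isotopy $\psi_t$ of $M$, and $\psi_1^{-1}(B)$ misses $A$.
\end{proof}

\subsection{Sums along orbits}

Let $O=T\cdot x$ be an isotropic orbit with stabilizer $H$. Its
{\bf symplectic slice} is the $H$-representation $V=(T_xO)^{\perp}/T_xO$,
where $\perp$ is taken in $(\xi_x,d\alpha)$. Let
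$$
E=T\times_H(\fh^0\times V)
$$
be the reduction of $T^*T\times V$ by $H$ at zero. Give it the Liouville form
$\lambda_E$ induced by the canonical form on $T^*T$ and the radial form on
$V$. A neighborhood of $O$ is equivariantly contactomorphic to a neighborhood
of the zero section in $(E\times\R,\lambda_E+ds)$ \cite{LW}.

Now let $O'$ be an isotropic orbit in a second contact $T$-manifold $N$, with
the same stabilizer and symplectic slice. On $E\times\R^2$ consider the
Liouville form
$$
\lambda_E+2s\,dt+t\,ds.
$$
The $\R^2$-component of its Liouville field is $2s\,\partial_s-t\,\partial_t$.
The hypersurfaces $t=\pm1$ carry the forms $\lambda_E\pm ds$, so they model
neighborhoods of $O$ and $O'$. This is Weinstein's handle of index one
\cite{We} multiplied by $E$. Attaching it, invariantly, gives a symplectic
cobordism from $M\sqcup N$ to a contact $T$-manifold $M\#_ON$, which we call
the {\bf sum along $O$}.

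As a smooth manifold the sum is obtained by deleting tubular neighborhoods
$U\cong U'$ of the two orbits and gluing the boundaries. The Liouville flow
embeds $M\sm O$ and $N\sm O'$ in it as disjoint open subsets, equivariantly
and preserving the contact structures. The construction only needs the torus
to act near $O$ and $O'$. Any subgroup whose action extends to all of $M$ and
$N$ then acts on the sum.

\begin{proposition}\label{trivial}
Let $n\geq2$. Suppose that $N$ bounds a compact almost complex manifold $X$
which induces the almost contact class of $N$. Suppose that $O'\to X$ is a
homotopy equivalence and that $\pi_1(N)\to\pi_1(X)$ is an isomorphism. Then
$M\#_ON$ is diffeomorphic to $M$, with a contact structure homotopic to $\xi$.
If $M\sm O$ is overtwisted, the sum is contactomorphic to $(M,\xi)$.
\end{proposition}

\begin{proof}
Glue $X$ to the handle cobordism along $N$. The result is an almost complex
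cobordism $C$ from $M$ to $M\#_ON$. As a smooth manifold it is $M\times[0,1]$
and $X$ joined along $U\cong U'$. Hence $M\to C$ is a homotopy equivalence. It
is simple because the Whitehead group of the free abelian group $\pi_1(O)$
vanishes.

The orbit has codimension at least $n+1\geq3$, so van Kampen's theorem gives
$\pi_1(M\#_ON)=\pi_1(M)=\pi_1(C)$. By duality $C$ is an $s$-cobordism, hence a
product. An almost complex structure on $M\times[0,1]$ is a homotopy between
the almost contact structures at its ends. The last claim follows from the
classification of overtwisted structures.
\end{proof}

\subsection{Bourgeois sums}

Let $P=P_1+iP_2$ be a polynomial on $\C^{m+1}$, $m\geq1$, with an isolated
critical point at $0$. Suppose it is weighted homogeneous of degree one for
positive rational weights $w_j$. In polar coordinates on the unit sphere put
\begin{equation}\label{beta}
\beta=\frac{\sum r_j^2\,d\varphi_j}{\sum w_jr_j^2},\qquad
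\sigma=P_1\,dP_2-P_2\,dP_1 .
\end{equation}
Then $\beta$ defines the standard contact structure, and its Reeb field is
$R=\sum w_j\partial_{\varphi_j}$.

\begin{lemma}\label{positive}
The forms $\sigma\wedge d\beta^m$ and $\beta\wedge d\sigma\wedge d\beta^{m-1}$
are non-negative multiples of $\beta\wedge d\beta^m$ and have no common zero.
\end{lemma}

\begin{proof}
Since $dP(R)=iP$, the first form is $|P|^2\beta\wedge d\beta^m$. On
$\ker\beta$ the form $d\beta$ is compatible with the complex structure, and
$dP$ is complex linear. So the second form is non-negative, and it is positive
wherever $dP|_{\ker\beta}\neq0$. At a zero of $P$ the nonzero functional $dP$
kills the line $\C R$, which is complementary to $\ker\beta$.
\end{proof}

\begin{proposition}\label{bourgeois}
Let $(M,\xi)$ be overtwisted, and let $T\subset\Cont(M,\xi)$ be a torus of
dimension $r\in\{1,2\}$, with $r<n$. Suppose that $T$ has a free isotropic
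orbit. Then there is an unbounded sequence of tori in $\Cont(M,\xi)$, each
conjugate to $T$ by a diffeomorphism isotopic to the identity.
\end{proposition}

\begin{proof}
Put $m=n-1$ and $P=z_0^2+\dots+z_m^2$. On $N=S^{2m+1}\times\T^2$ take
Bourgeois's forms \cite{Bou}
$$
\alpha_\epsilon=\beta+\epsilon(P_1\,d\theta_1-P_2\,d\theta_2).
$$
With $\omega_\T=d\theta_1\wedge d\theta_2$, the form
$\alpha_\epsilon\wedge(d\alpha_\epsilon+c\,\omega_\T)^{m+1}$ equals
$$
(m+1)\Bigl[\epsilon^2\Bigl(\sigma\wedge d\beta^m+\frac m2\,
\beta\wedge d\sigma\wedge d\beta^{m-1}\Bigr)
+c\,\beta\wedge d\beta^m\Bigr]\wedge\omega_\T .
$$
By Lemma~\ref{positive} this is positive when $\epsilon,c\geq0$ are not both
zero. So $\alpha_1$ is a contact form. Moving $(\epsilon,c)$ from $(1,0)$ to
$(0,1)$ shows that its almost contact class is induced by
$X=B^{2m+2}\times\T^2$. Fix $w$ with $P(w)=0$. Then $O'=\{w\}\times\T^2$ is a
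free isotropic orbit, and $(X,N,O')$ satisfies the hypotheses of
Proposition~\ref{trivial}.

By Lemma~\ref{displace} the given orbit of $T$ has a neighborhood that misses
an overtwisted disk. Inside it we find a $T$-invariant open set of the form
\begin{equation}\label{local}
\text{a neighborhood of the zero section in }T^*\T^2\times\C^{n-2}\times\R .
\end{equation}
For $r=2$ this is the local model. For $r=1$ the local model is
$T^*S^1\times(\C^{n-1}\times\R)$. Choose a small isotropic circle in the
second factor. It has a neighborhood strictly contactomorphic to a
neighborhood of the zero section in $T^*S^1\times\C^{n-2}\times\R$
\cite[Theorem~6.2.2]{Ge}. This gives \eqref{local}, with $T$ the first factor
of $\T^2$.

Choose $k$ isotropic $\T^2$-orbits in \eqref{local}, and add a copy of $N$
along each. The result $M_k$ is an overtwisted contact $T$-manifold. The
cobordism $C$ in the proof of Proposition~\ref{trivial} is obtained from
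$M\times[0,1]$ by attaching copies of $\T^2\times B^{2m+2}$ equivariantly
along $\T^2\times D^{2m+1}$, where $D^{2m+1}$ is a disk in the boundary of the
ball. So $C$ is $T$-equivariantly a product. We may therefore regard $M_k$ as
$M$ with a $T$-invariant overtwisted structure $\xi_k$ homotopic to $\xi$. An
isotopy taking $\xi_k$ to $\xi$ conjugates $T$ to a torus
$T_k\subset\Cont(M,\xi)$.

The zero set of $T$ in $N$ is $L\times\T^2$. For $r=1$ we have
$L=\{P_1=0\}\cong S^m\times S^m$. For $r=2$ we have $m\geq2$, and $L=\{P=0\}$
is the Stiefel manifold of orthonormal pairs in $\R^{m+1}$. In both cases
$L\sm\{w\}\to L$ is nonzero on mod $2$ homology in some positive degree.

The set $Z(T_k)$ contains $k$ disjoint open copies of
$(L\sm\{w\})\times\T^2$. Project each of them to $L$ and send the rest of
$Z(T_k)$ to $w$. This is a continuous map to a wedge of $k$ copies of $L$, and
it has a section over each $L\sm\{w\}$. Hence the total mod $2$ Betti number
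of $Z(T_k)$ is at least $k$.
\end{proof}

\subsection{Mazur sums}

Fix a contractible Stein domain $W_1$ of real dimension four whose boundary is
not simply connected. The Mazur manifold of \cite{AM} will do. Let $W_k$ be
the boundary connected sum of $k$ copies of $W_1$. By Grushko's theorem
$\pi_1(\partial W_k)$ needs at least $k$ generators.

\begin{proposition}\label{mazur}
Let $(M,\xi)$ be overtwisted, $n\geq2$. Suppose that a torus
$T\subset\Cont(M,\xi)$ has an isotropic orbit $O$ with stabilizer $H$ and
symplectic slice $V$ such that $\dim_\R V^H=2$. Then $\Cont(M,\xi)$ contains
an unbounded sequence of tori of dimension $\dim T$.
\end{proposition}

\begin{proof}
Write $V=V'\oplus V^H$, and note that $\dim O\leq n-1$. Let $\psi$ be a
Weinstein function on the completion $\widehat W_k$ with $W_k=\{\psi\leq1\}$.
Put
$$
X=\{|\nu|^2+|v|^2+\psi\leq1\}\subset
\bigl(T\times_H(\fh^0\times V')\bigr)\times\widehat W_k,\qquad N=\partial X,
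$$
where $\nu\in\fh^0$ and $v\in V'$. Then $X$ is an invariant Liouville domain.
For $w\in\partial W_k$ the orbit $O'=T/H\times\{w\}$ is isotropic with
symplectic slice $V$, and $O'\to X$ is a homotopy equivalence. The manifold
$X$ has a spine of dimension $\dim O+2\leq 2n-1$. This has codimension at
least three, so $\pi_1(N)=\pi_1(X)$.

By Lemma~\ref{displace} and Proposition~\ref{trivial}, $M\#_ON$ is
contactomorphic to $(M,\xi)$. Let $T_k\subset\Cont(M,\xi)$ be the resulting
torus. The $H$-fixed points of $N$ at which the moment map vanishes form
$T/H\times\partial W_k$. So a component of a null set of $T_k$ contains
$T/H\times(\partial W_k\sm\{w\})$ as an open subset. As in the previous proof,
this component maps to $\partial W_k$ with a section away from $w$. Its
fundamental group therefore surjects onto $\pi_1(\partial W_k)$.
\end{proof}

\section{Caps and cuts}\label{caps}

\subsection{Caps with vector bundles}

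Every contact manifold is the concave boundary of a compact symplectic
manifold, called a {\bf cap} \cite{EH,CoE,Laz}. We need a cap over which given
vector bundles extend. The proof follows Lazarev \cite{Laz},
Bowden--Crowley--Stipsicz \cite{BCS} and Lisca--Mati\'c \cite{LM}, and keeps
track of the bundles at each step.

\begin{proposition}\label{cap}
Let $F$ be a closed connected contact manifold of dimension $2m+1\geq1$, with
finitely many complex vector bundles on it. Then $F$ has a cap $(C,\omega)$
such that
\begin{enumerate}
\item the bundles extend over $C$;
\item $\omega=dA$ for a connection form $A$ on a principal circle bundle
$\cP\to C$;
\item over a collar $[0,\delta)\times F$ of the boundary, $\cP$ is trivialized
and $A=d\theta+e^s\alpha_F$, where $\alpha_F$ is a contact form for $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to arrange (1). Indeed, near the boundary of a cap we have
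$\omega=d(e^s\alpha_F)$. Cut $e^s\alpha_F$ off to a form $\lambda$ on $C$.
After a small perturbation of $\omega$ in the interior and a rescaling, the
compactly supported class of $(\omega-d\lambda)/2\pi$ is integral. This gives
(2) and (3).

If $m=0$, take a disk. If $m=1$, attach Weinstein two-handles to $F$ to reach
an integral homology sphere \cite{Et}. The bundles extend over the two-handles
and are trivial on the homology sphere, which has a cap by \cite{EH}.

Now let $m\geq2$, and classify the bundles by a map $g:F\to G$, where $G$ is a
product of complex Grassmannians. We claim that
\begin{enumerate}
\item[(a)] there are a Weinstein cobordism from $F$ to some $F''$ and a
Weinstein domain $Y$ with boundary $F''$, such that $g$ extends over their
union;
\item[(b)] every Weinstein domain $Y$ with a map to $G$ embeds, after a
Weinstein deformation, in a closed symplectic manifold $\overline Y$ over
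which the map extends.
\end{enumerate}
Then the cobordism together with $\overline Y\sm\operatorname{int}Y$ is the
required cap.

\smallskip\noindent\emph{Proof of} (a).
The space $G$ has only even-dimensional cells, so $\Omega^U_{2m+1}(G)=0$.
Choose a connected stably complex null-bordism of $(F,g)$. Split it along a
hypersurface $F'$ into the union $Y_0$ of the handles of index at most $m+1$
and the rest, $C_0$. Reverse the stably complex orientation of $C_0$. It
becomes a cobordism from $F$ to $F'$ with handles of index at most $m$. In
this range of indices the stable structures on $Y_0$ and $C_0$ come from
almost complex structures, the second extending the given one along $F$. The
two almost contact structures induced on $F'$ are stably homotopic, so they
differ by a multiple of $\tau$.

Let $\Pi$ be $S^{m+1}\times S^{m+1}$ minus an open ball, framed by a stable
framing of the closed manifold. The tangent bundle of $S^{m+1}\times S^{m+1}$
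is the pullback of $TS^{2m+2}$ by a Gauss map of degree $1+(-1)^{m+1}$. For
the sphere the degree is $1$. Hence $\partial\Pi$ has almost contact class
$\pm\tau$. Add copies of $\Pi$ by boundary connected sum along $F'$, to $Y_0$
or to $C_0$ according to the sign required. The two structures on $F'$ are
then homotopic, and $g$ still extends.

By Eliashberg's existence theorem \cite[Chapter~13]{CE}, $Y_0$ and $C_0$ are
Weinstein. They induce homotopic contact structures $\xi_1$ and $\xi_2$ on
$F'$. By \cite[Theorems~1.1 and~1.8]{Laz} there are smoothly trivial Weinstein
cobordisms from $(F',\xi_1)$ and from $(F',\xi_2)$ to one and the same contact
manifold $F''$. In Lazarev's construction both lie in a single product
cobordism, whose concave end is the overtwisted structure on $F'$. So the two
extensions of $g$ agree on $F''$ up to homotopy. This proves (a).

\smallskip\noindent\emph{Proof of} (b).
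By \cite{CE} we may take $Y=\{\phi\leq0\}$, where $\phi$ is a strictly
plurisubharmonic exhaustion of a Stein manifold with only negative critical
values. By Grauert's Oka principle we may take the map $g$ to be holomorphic.
Put $D=\{\phi<1\}$. By Stout's theorem and the approximation theorem of
Demailly, Lempert and Shiffman \cite[Theorems~1.6 and~1.1]{DLS}, we may assume
two more things. First, $D$ is a Runge domain in an affine algebraic manifold
$A$. Second, the graph of $g|_D$ lies in an irreducible algebraic subvariety
$\Gamma\subset A\times G$ with $\dim\Gamma=\dim A$.

Let $\chi:D\to[0,1]$ have compact support and equal $1$ near $Y$. The set $Y$
is polynomially convex in $A$. So we can embed $A$ algebraically in $\C^l$
with $|z|<1$ on $Y$ and $|z|>2$ on $\supp d\chi$. Applying $dd^c$ to a
suitable convex function of $\log(1+|z|^2)$ gives a closed semipositive form
$\vartheta$ on $\C P^l$ that vanishes for $|z|\leq1$ and is positive for
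$|z|\geq2$.

Let $\tilde A$ be the normalization, in the function field of $\Gamma$, of the
closure of $A$ in $\C P^l$. The graph lifts $D$ to an open subset of the
smooth part of $\tilde A$, and $g$ extends to a rational map on $\tilde A$
that is regular on $D$. By Hironaka's theorem, blow-ups with centers disjoint
from $D$ produce a projective manifold $\overline Y\supset D$ with morphisms
$g:\overline Y\to G$ and $\pi:\overline Y\to\C P^l$.

The map $\tilde A\to\C P^l$ is finite, so it pulls $\mathcal O(1)$ back to an
ample bundle. A high power of this bundle, twisted by the exceptional
divisors, is ample on $\overline Y$ and trivial on $D$. Hence $\overline Y$
has a K\"ahler form $\omega_0$ that equals $dd^cu$ on $D$ for some function
$u$. For large $K$ the form
$$
\omega_0+dd^c\bigl(\chi(\phi-u)\bigr)+K\pi^*\vartheta
$$
is K\"ahler, and it equals $dd^c\phi$ near $Y$.
\end{proof}

\subsection{Non-negative circle actions}

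When the moment map of a circle action is strictly positive, Niederkr\"uger
and Pasquotto showed that the manifold is fillable \cite{NP}. We now allow the
moment map to vanish.

\begin{theorem}\label{tight}
Let $(M,\xi)$ be a closed connected contact manifold with an effective circle
action whose moment map satisfies $\Phi\geq0$. Then $\xi$ is tight.
\end{theorem}

\begin{proof}
Let $X$ generate the action. At a zero of $\Phi$ we have $\alpha(X)=0$ and
$\iota_Xd\alpha=-d\Phi=0$. So $\Phi^{-1}(0)$ is the fixed set. Each of its
components $F$ is a contact submanifold, and the normal bundle splits by
weights as $\cN=\bigoplus\cN_w$.

Choose Hermitian connections on the $\cN_w$. Let $\eta$ be the one-form on
$\cN$ that vanishes on horizontal vectors and is $\frac12\sum(x\,dy-y\,dx)$ on
each fiber. By the equivariant neighborhood theorem, $M$ near $F$ is modeled
on $(\cN,\alpha_F+\eta)$, for any contact form $\alpha_F$ on $F$. The moment
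map of the model is $h=\eta(X)=\frac12\sum w|v_w|^2$. Hence all weights are
positive.

Suppose that $\xi$ is overtwisted.

\smallskip\noindent\emph{Step 1: removing the components of codimension at
least four.}
Let $F$ have dimension $2m+1$ and codimension $2k\geq4$. Apply
Proposition~\ref{cap} to the bundles $\cN_w$. Extend their Hermitian
connections over $C$, pulled back from $F$ on the collar. Then $\eta$ and $h$
extend too. Let $S=\{h=1\}$, a bundle of ellipsoids over $C$. Let $\cP_K$ be
the $K$-th power of $\cP$, with the induced connection $A_K$. Put
$$
Q=(S\times_C\cP_K)/S^1,
$$
where the circle acts antidiagonally. This action is free, and $\eta+A_K$
descends to $Q$. The remaining circle acts on $Q$ with moment map $1$.

Locally over $C$ we can identify $Q$ with $S$ and the form with
$\eta+K\lambda$, where $d\lambda=\omega$. Both $\lambda$ and $d\eta+K\omega$
annihilate $X$ on $S$, so the contact volume is
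$\eta\wedge(d\eta+K\omega)^n$. This is a polynomial in $K$ of degree $m+1$.
Its leading coefficient is a multiple of
$\eta\wedge d\eta^{k-1}\wedge\omega^{m+1}$, which vanishes nowhere. So $Q$ is
contact for large $K$.

Over the collar the form is $\eta+Ke^s\alpha_F$ on $[0,\delta)\times S|_F$.
The equivariant map $(s,v)\mapsto(Ke^s)^{-1/2}v$ pulls $\alpha_F+\eta$ back to
a positive multiple of it. This map identifies the collar of $Q$ with the
shell $\{e^{-\delta}<Kh\leq1\}$ around $F$. We can therefore replace the
neighborhood $\{Kh\leq1\}$ of $F$ by $Q$.

By Lemma~\ref{displace}, for large $K$ this neighborhood misses an overtwisted
disk. The new manifold is thus closed and overtwisted. It has a circle action
with $\Phi\geq0$ and one fixed component fewer. By induction we may assume
that every fixed component has codimension two.

\smallskip\noindent\emph{Step 2: cutting the symplectization.}
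Now the only weight is $1$, because the action is effective. Choose $\alpha$
to agree with the model where $h\leq2\epsilon$. There
$\alpha=\alpha_F+h\gamma$, where $\gamma$ is the connection form on
$\cN\sm F$.

Let $\widehat W$ be the symplectic cut \cite{L1} of
$(\R\times M,d(e^s\alpha))$ that keeps the region $e^s\Phi\geq1$. It is the
reduction of $\R\times M\times\C$ by the circle at a regular value, so it is a
symplectic orbifold. Its singular points lie in $\{e^s\Phi=1\}$, over points
of $M$ with nontrivial finite stabilizer. Such points avoid the model
neighborhoods, so the singular set is compact. By \cite[Theorem~1]{NP} we can
make $\widehat W$ a smooth symplectic manifold by changing it in a small
neighborhood of this set. For large $s_1$ the part $W$ of $\widehat W$ where
$s\leq s_1$ is compact.

Let $\chi(h)$ equal $1$ near $h=0$ and $0$ for $h\geq\epsilon$. For large $s$,
rescale the fibers of $\cN$ radially so that $h$ becomes $h+e^{-s}\chi(h)$,
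and leave the rest of $M$ fixed. For large $s_0$ this defines a diffeomorphism
$$
\Psi:[s_0,\infty)\times(M\sm\Phi^{-1}(0))\longrightarrow
\{s\geq s_0,\ e^s\Phi>1\},\qquad \Psi^*(e^s\alpha)=e^s\alpha+\chi\gamma .
$$
Near $F$ the cut is $\R\times(S\times_{S^1}\C)=\R\times\cN$, where now
$S=\{h=1\}\subset\cN$. In these coordinates $\Psi(s,v)=(s,e^{s/2}v)$. So
$\Psi$ extends to a diffeomorphism of $[s_0,\infty)\times M$ onto the end of
$\widehat W$.

On this end the symplectic form is $\Omega=d(e^s\alpha)+d(\chi\gamma)$. The
second term is a smooth form on $M$, because $d\gamma$ is pulled back from
$F$, and it does not depend on $s$. Hence, for large $s_1$,
$$
\alpha\wedge(\Omega+c\,d\alpha)^n
=\alpha\wedge\bigl((e^{s_1}+c)\,d\alpha+d(\chi\gamma)\bigr)^n>0
$$
on $\partial W=M$ for all $c\geq0$. So $W$ is a weak filling of an overtwisted
manifold, which contradicts \cite{SSZ}.
\end{proof}

\section{Applications}

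\subsection{Overtwisted manifolds}

\begin{theorem}\label{main}
Let $(M,\xi)$ be a closed connected overtwisted contact manifold of dimension
$2n+1\geq3$, and let $T\subset\Cont(M,\xi)$ be a circle. Then there is an
unbounded sequence of circles in $\Cont(M,\xi)$, each conjugate to $T$ by a
diffeomorphism isotopic to the identity.

In particular, either $\Cont(M,\xi)$ contains no circle, or it contains
infinitely many conjugacy classes of maximal tori.
\end{theorem}

\begin{proof}
The fixed sets of nontrivial subgroups of $T$ have codimension at least two.
So the set where $T$ acts freely is open, dense and connected.

Let $n\geq2$. By Theorem~\ref{tight}, applied to the action and to its
inverse, $\Phi$ takes both signs. It therefore vanishes at a point with
trivial stabilizer, and Proposition~\ref{bourgeois} applies.

For $n=1$ we use Lutz twists along orbits, as in \cite{Lu}. The function
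$\Phi$ is not identically zero, so there are free orbits transverse to $\xi$.
Near such an orbit $\xi=\ker(d\theta+r^2d\varphi)$, with $T$ translating
$\theta$. A full Lutz twist replaces this form by
$h_1(r)\,d\theta+h_2(r)\,d\varphi$, where the curve $(h_1,h_2)$ makes one
extra turn around the origin. The result is invariant, overtwisted and
homotopic to $\xi$ \cite[Chapter~4]{Ge}, and $Z(T)$ gains two components.
Twist along $k$ orbits and isotope the contact structure back to $\xi$. This
gives a circle $T_k$ for which $Z(T_k)$ has at least $2k$ components.
\end{proof}

Both alternatives occur. For example, a closed hyperbolic three-manifold
carries overtwisted structures and no circle action.

\subsection{Overtwisted spheres}

For $n\geq2$ and $k\geq2$ consider the polynomial on $\C^{n+1}$
$$
P=\begin{cases}
z^k+x_1y_1+\dots+x_jy_j, & n=2j,\\
z^k+u^2+x_1y_1+\dots+x_jy_j, & n=2j+1.
\end{cases}
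$$
Give $z$ the weight $1/k$ and the other variables the weight $1/2$, and define
$\beta$ and $\sigma$ by \eqref{beta}. The form $\alpha_t=\beta-t\sigma$
satisfies
$$
\alpha_t\wedge d\alpha_t^n=\beta\wedge d\beta^n
-t\bigl(\sigma\wedge d\beta^n+n\,\beta\wedge d\sigma\wedge d\beta^{n-1}\bigr).
$$
By Lemma~\ref{positive} it is contact for large $t$, and it induces the
orientation opposite to that of $\beta$. Let $\zeta_k$ be the image of its
kernel under a reflection of the sphere. This way of modifying a contact form
is taken from Lisi, Marinkovi\'c and Niederkr\"uger \cite{LMN}. Related
invariant structures, built from left-handed twists, appear in \cite{Nie,CDK}.

\begin{proposition}\label{zeta}
The structure $\zeta_k$ is overtwisted. Its homotopy class is $\pm(k-1)\tau$,
with a sign independent of $k$.
\end{proposition}

\begin{proof}
The form $\beta$ is supported by the Milnor open book of $P$. The page is a
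linear plumbing of $k-1$ copies of $T^*S^n$, and the monodromy is the product
of the right-handed Dehn twists in the zero sections \cite{KvK}. By
\cite[Section~3]{LMN}, $\ker\alpha_t$ is supported by the open book with the
same page and the inverse monodromy. (In \cite{LMN} the function $|P|$ is cut
off to a constant away from the binding. By the computation above, for large
$t$ the segment joining the two forms consists of contact forms.) This open
book is a negative stabilization, so $\zeta_k$ is overtwisted by
\cite[Theorem~1.1]{CMP}.

Along the sphere, extend $d\beta$ to a positive $(1,1)$-form $\omega$ on
$T\C^{n+1}$ by making $\ker\beta$ and $\C R$ orthogonal. For large $t$ the
form $\omega-t\,d\sigma$ is positive on $\ker dP$ and negative on the
$\omega$-orthogonal complex line. It extends $d\alpha_t$ and has the same
orientation as $ds\wedge\alpha_t+d\alpha_t$, where $\partial_s$ is the outward
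normal. So it represents the almost contact class of $\alpha_t$.

Deform $\omega$ to the Euclidean form. The class is then represented by the
complex structure that equals $i$ on $\ker dP$ and $-i$ on the line spanned by
the unit vector $v=\overline{\nabla P}/|\nabla P|$. This structure is
$\rho_v\,i\,\rho_v$, where $\rho_v$ is the reflection in the real hyperplane
$v^\perp$. The map $v\mapsto\rho_v$ is a clutching function of $TS^{2n+2}$.
The degree of $v:S^{2n+1}\to S^{2n+1}$ is, up to a fixed sign, the Milnor
number $k-1$.
\end{proof}

For even $n$ it follows from \eqref{tau} that every overtwisted structure on
$S^{2n+1}$ is contactomorphic to $\zeta_k$ for infinitely many $k$. For odd
$n$ the $\zeta_k$ lie in distinct homotopy classes.

\begin{theorem}\label{spheres}
Let $\xi$ be an overtwisted contact structure on $S^{2n+1}$. If $n$ is odd and
at least $3$, assume that $\xi$ is one of the $\zeta_k$. Then
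$\Cont(S^{2n+1},\xi)$ contains infinitely many conjugacy classes of maximal
tori of dimension at least $\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
For $n\geq2$ let $T$ be the identity component of the group of diagonal
unitary matrices that multiply $P$ by a constant. It preserves $\alpha_t$ and
has dimension $j+1=\lfloor n/2\rfloor+1$. Let $\kappa$ be the weight of $P$
and $a_i$ the weight of $x_i$; these form a basis of $\ft^*$. The weights of
$y_i$, $u$ and $z$ are $\kappa-a_i$, $\kappa/2$ and $\kappa/k$. The
$a_i$-component of the moment map vanishes exactly when $|x_i|=|y_i|$. When
this holds for all $i$, the moment map is $(1-t|P|^2)\kappa$. Thus
$$
Z(T)=\{\,|x_i|=|y_i|\text{ for all }i,\quad t|P|^2=1\,\}.
$$

Let $n\geq3$. Put $i_0=1$ if $n$ is odd and $i_0=2$ if $n$ is even. Consider
the points of the sphere with $|x_i|=|y_i|$ for all $i$, whose vanishing
coordinates are exactly the $x_i$ and $y_i$ with $i>i_0$. They form a
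connected set, on which $P$ takes both zero and nonzero values. So for large
$t$ this set meets $Z(T)$.

Let $O$ be an orbit in the intersection, with stabilizer $H$ and symplectic
slice $V$. Then $\dim O=i_0+1$. The fixed set of $H$ is the sphere in the
nonvanishing coordinates, which is $S^7$ for odd $n$ and $S^9$ for even $n$.
By the local model its dimension is $2\dim O+\dim V^H+1$. Hence $\dim V^H=2$
in both cases, and Proposition~\ref{mazur} applies.

Let $n=2$. Since $\pi_5(\cJ_2)=\pi_5(\C P^3)=0$, all the $\zeta_k$ are
isotopic. The torus that preserves $\zeta_k$ acts by
$(x,y,z)\mapsto(ax,a^{-1}c^ky,cz)$. Its only nontrivial finite stabilizer is
$\Z_k$, so these two-tori are pairwise non-conjugate. They are maximal because
an overtwisted five-manifold has no three-torus action
\cite[Corollary~1.3]{Mar}.

Let $n=1$. By Theorem~\ref{main} it is enough to find one invariant
overtwisted structure in each homotopy class. Start from the standard
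structure and the circle that rotates the first coordinate of $\C^2$. Its free
orbits are transverse unknots of self-linking number $-1$. Any finite number
of them bound disjoint disks, lying over disjoint arcs in the orbit space. So
the changes of the Hopf invariant caused by simple Lutz twists along them add
up \cite[Section~4.3]{Ge}.

With a suitable sign convention each such twist contributes $1$, which gives
all positive values. After one twist, a twist along an orbit close to the new
core contributes $-1$, because the two together make a full twist. Twisting
along $l$ such orbits gives the value $1-l$.
\end{proof}

\subsection{The standard sphere}

Infinitely many maximal tori can also occur in the tight case. The smooth
actions below go back to Montgomery and Samelson \cite{MoS}. The point here is
that they preserve the standard contact structure.

\begin{theorem}\label{standard}
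For every $n\geq2$, the contactomorphism group of the standard contact sphere
$S^{2n+1}$ contains infinitely many conjugacy classes of maximal tori of
dimension $n-1$.
\end{theorem}

\begin{proof}
Let $X_k=\{\psi+|v|^2\leq1\}\subset\widehat W_k\times\C^{n-1}$, in the
notation of Proposition~\ref{mazur}. This Weinstein domain is contractible,
has dimension at least six, and has only handles of index at most two. So it
is subcritical and diffeomorphic to a ball. A subcritical Weinstein structure
on a ball of this dimension is homotopic to the standard one
\cite[Chapter~14]{CE}. Hence $\partial X_k$ is the standard contact sphere.

The torus $T_k=\T^{n-1}$ acts on it through $\C^{n-1}$, with fixed set
$\partial W_k$. These fixed sets have different numbers of prime summands, so
the $T_k$ are pairwise non-conjugate.

Let $k\geq2$, and let $T'\supset T_k$ be a torus. It preserves $\partial W_k$.
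A homology three-sphere that is a nontrivial connected sum admits no
nontrivial circle action \cite{Ra}, so $T'$ fixes $\partial W_k$ pointwise. It
therefore acts faithfully on a normal space, which has real dimension $2n-2$.
Hence $\dim T'\leq n-1$ and $T'=T_k$.
\end{proof}

\begin{remark}\label{open}
The ideal form of Theorem~\ref{main} would keep the dimension of the torus:
one $r$-torus acting on an overtwisted manifold should give an unbounded
sequence of $r$-tori. We have proved this without hypotheses only for $r=1$.
For $r=2$ and $n\geq3$ it holds when there is a free isotropic orbit
(Proposition~\ref{bourgeois}). For all $r$ it holds under the hypothesis of
Proposition~\ref{mazur}. Our sums say nothing when the moment map has no
zeros.

For odd $n\geq3$ we have not treated the overtwisted spheres other than the
$\zeta_k$, among them the one in the standard homotopy class. Finally,
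\cite{Mar} bounds the dimension of a torus on an overtwisted $S^{2n+1}$ by $n$
when $n\geq2$. So Theorem~\ref{spheres} is sharp for $S^5$, but we do not know
the largest possible dimension in general.
\end{remark}

\end{document}
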